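\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\let\mathcal\mathscr
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\C{{\bf C}}\def\P{{\bf P}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}
\def\Osm{\Omega^{\rm sm}}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\LG}{LG}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{prob}{Problem}

\begin{document}
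\title[The boundary of the period map in degree 10]{On the boundary of the period map for prime Fano threefolds of degree 10}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction: limits of intermediate Jacobians in dimension $10$}

Exactly two families of smooth complex Fano threefolds with Picard number $1$ have $10$-dimensional intermediate Jacobians. They are the family $\cX_{10}$ of prime Fano threefolds of degree $10$, now called Gushel--Mukai (GM) threefolds, and the family $\cY_2$ of quartic double solids.

Tyurin expected a general member of the first family to be birational to a member of the second. Debarre, Iliev, and Manivel disproved this by studying the period map $\wp:\cX_{10}\to\cA_{10}$. Its image $\cJ_X$ has dimension $20$, and quartic double solids only give a $19$-dimensional subset of the closure $\overline{\cJ}_X$ (\cite{dim1}, \S7). They also pointed out that the main obstacle to a global study of $\wp$ is that one does not know how far it is from being proper.

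Debarre and Kuznetsov later factored $\wp$ into a proper map onto the moduli space of EPW sextics, which is affine, and a map from that space to $\cA_{10}$ (\cite{dk3}, \cite{dk4}). The following question remained.

\begin{prob}
Which principally polarized abelian varieties are limits of intermediate Jacobians of GM threefolds? Over which of them is $\wp$ not proper?
\end{prob}

For cubic threefolds, Collino found that hyperelliptic Jacobians of genus $5$ are limits (\cite{col}). Casalaina-Martin and Laza then determined all the limits from the classification of semistable cubics (\cite{cml}). For GM threefolds, the degenerations that have been studied are, as far as we know, the one to quartic double solids and the one to a general nodal threefold, whose limit is not compact (\cite{dim1}, \cite{dim2}, \cite{deb2}).

\medskip
We solve the problem for {\em simple} abelian varieties. Four $19$-dimensional subsets of $\cA_{10}$ appear:
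\begin{itemize}
\item the set $\cJ_Y$ of intermediate Jacobians of smooth quartic double solids;
\item the set $\cJ_S$ of Jacobians of smooth plane sextics;
\item the set $\cJ_H$ of Jacobians of smooth hyperelliptic curves of genus $10$;
\item the set $\cJ_N$ of {\em neighbors} of these hyperelliptic Jacobians.
\end{itemize}
The last set is defined as follows. Let $C\to\P^1$ be hyperelliptic and let $\nu\in H_1(C,\Z)$ be the cycle lying over a simple arc that joins two branch points and avoids the others. The intersection form is unimodular on the lattice
\begin{equation}\label{nei}
\{\gamma\in H_1(C,\Z)\mid \langle\gamma,\nu\rangle\hbox{ is even}\}+\Z\,\frac{\nu}{2}.
\end{equation}
With the Hodge structure of $C$, this lattice defines a principally polarized abelian variety isogenous to $J(C)$, which we call a neighbor of $J(C)$.

\begin{theo}\label{main}
The closure $\overline{\cJ}_X$ of the image of the period map in $\cA_{10}$ contains $\cJ_Y$, $\cJ_S$, $\cJ_H$, and $\cJ_N$. Conversely, every simple abelian variety in $\overline{\cJ}_X$ belongs to
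$$\cJ_X\cup\cJ_Y\cup\overline{\cJ}_S\cup\cJ_H\cup\cJ_N.$$
\end{theo}

The simple members of $\overline{\cJ}_S$ are Jacobians of smooth curves. Thus {\em a simple limit which is not isogenous to the Jacobian of a curve is the intermediate Jacobian of a smooth Fano threefold in one of Tyurin's two families.} We also get a criterion for good reduction.

\begin{coro}\label{good}
Consider an algebraic family of smooth GM threefolds over a punctured curve. Assume that their intermediate Jacobians converge at the puncture to a simple abelian variety outside $\cJ_Y\cup\overline{\cJ}_S\cup\cJ_H\cup\cJ_N$. After a finite base change, the family can be completed by a smooth GM threefold.

On the other hand, a very general member of each of these four sets is the limit of a family that admits no such completion.
\end{coro}

We do not classify the nonsimple limits, and we do not address the conjecture of \cite{dim1} on the number of components of a general fiber of $\wp$.

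\medskip
The proof uses no classification of singular threefolds. By work of O'Grady, the moduli space of EPW sextics is open in an arithmetic quotient of a domain $\Omega$ of type IV. We regard the intermediate Jacobian as a function on the complement of a reflection arrangement in $\Omega$ (\S\ref{s3}) and determine its behavior along each mirror (\S\ref{s4}). Any other degeneration can be moved in a family governed by a finite, affine, or elliptic root system (\S\ref{s5}). If the limit is simple, the vanishing cycles of that family must span the whole cohomology. This leaves only the diagrams $A_{20}$ and $\widetilde A_{19}$, and both occur (\S\ref{s6}).

Root systems are used to describe limit intermediate Jacobians of cubics in \cite{cml} and \cite{cghl}, and the toric and abelian arrangements that we meet at the cusps are those of \cite{loo}. The special Lagrangian of \S\ref{sext} comes from \cite{og4}.

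\section{Notation}

$\bullet$ $V_m$ is a complex vector space of dimension $m$, and $G=G(2,V_5)$. GM threefolds include the double covers known as Gushel threefolds.

$\bullet$ $\LG$ is the Grassmannian of Lagrangian subspaces $A\subset\wedge^3V_6$. Those that contain a nonzero decomposable vector form an irreducible divisor $\Sigma$.

$\bullet$ $\cM=(\LG\smallsetminus\Sigma)/\PGL(V_6)$ is the moduli space of EPW sextics. It is affine of dimension $20$, and $\iota$ is its involution $A\mapsto A^\bot$.

$\bullet$ $I$ is the odd unimodular lattice of signature $(2,20)$. Its even sublattice is $\Lambda= U^2\oplus E_8(-1)^2\oplus\langle-2\rangle^2$.

$\bullet$ $\Omega$ is one component of $\{[\omega]\in\P(I_\C)\mid\omega^2=0,\ \omega\cdot\bar\omega>0\}$. Its stabilizer in $O(I)=O(\Lambda)$ is $\Gamma$, and $\widetilde\Gamma\subset\Gamma$ is the subgroup of index $2$ that acts trivially on $\Lambda^\vee/\Lambda$.

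$\bullet$ A {\em short vector} has square $-1$ and a {\em root} has square $-2$. A root $r\in I$ is {\em characteristic} if $r\cdot v\equiv v^2\pmod 2$ for all $v\in I$, and {\em nodal} otherwise.\footnote{In terms of $\Lambda$, nodal and characteristic roots are the $(-2)$-vectors of divisibility $1$ and $2$ respectively. Short vectors are the halves of the $(-4)$-vectors of divisibility $2$.}

$\bullet$ A root or short vector $r$ defines a reflection $s_r\in\Gamma$ and a {\em mirror} $\Omega\cap r^\bot$. The complement of all mirrors is $\Osm$, and the complement of the nodal mirrors is $\Omega^0$.

$\bullet$ $H$ is the unimodular symplectic lattice of rank $20$, and $T_\delta(v)=v+\langle v,\delta\rangle\delta$. The signs of intersection forms are chosen so that this is the Picard--Lefschetz formula.

\section{The intermediate Jacobian as a function on $\Omega$}\label{s3}

\subsection{Fivefolds and sixfolds}
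Write $V_6=\C v_0\oplus V_5$. A quadratic form $Q$ on $\wedge^2V_5$ is given by a symmetric map $q:\wedge^2V_5\to\wedge^3V_5$, whose graph
$$A_Q=\{v_0\wedge\eta+q(\eta)\mid\eta\in\wedge^2V_5\}$$
is Lagrangian. This identifies the space $\cQ$ of quadratic forms with the set of Lagrangians transverse to $\wedge^3V_5$. Let $X_Q=G\cap\{Q=0\}$ and let $\widehat X_Q$ be the double cover of $G$ branched along $X_Q$.

Outside $\wedge^3V_5$, the cone over $G(3,V_6)$ consists of the vectors $v_0\wedge\eta+\xi$, with $\eta\ne0$ decomposable and $\xi\in\eta\wedge V_5$. This is the conormal bundle of the cone over $G$. Intersecting it with the graph $A_Q$, we get an isomorphism of schemes
\begin{equation}\label{sing}
{\rm Sing}(X_Q)\simeq\P(A_Q)\cap G(3,V_6).
\end{equation}
So $\cQ^0=\cQ\smallsetminus\Sigma$ parametrizes the smooth GM fivefolds $X_Q$ and sixfolds $\widehat X_Q$. It maps onto $\cM$ (\cite{dk1}). For $Q\in\cQ^0$, we have $H^5(X_Q,\Z)\simeq H$, and the vanishing cohomology of $\widehat X_Q$ is a Hodge structure of K3 type on $\Lambda$ (\cite{dk2}).

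We will use the following results.
\begin{itemize}
\item[(F1)] The moduli stack of smooth GM threefolds is proper and surjective over $\cM$ (\cite{dk3}). There is a morphism $\cM/\iota\to\cA_{10}$ that sends $[A]$ to the intermediate Jacobian of every smooth GM threefold or fivefold with Lagrangian $A$ (\cite{dk4}, Theorems 1.1 and 1.3, \S6).
\item[(F2)] The periods of the sixfolds are those of the associated double EPW sextics (\cite{dk2}, \S5). They define an open embedding $\cM\to\widetilde\Gamma\backslash\Osm$ (\cite{og3}, Theorem 1.3), under which $\iota$ becomes the involution given by $\Gamma/\widetilde\Gamma$ (\cite{og2}). The local period map $\cQ^0\to\Omega$ is a submersion.\footnote{This is proved for GM fourfolds in \cite{dim3}, Theorem 4.4, and their periods are the same function of the Lagrangian by \cite{dk2}.}
\item[(F3)] A general point of $\Sigma$ is stable under $\PGL(V_6)$ (\cite{og4}). The map to $\widetilde\Gamma\backslash\Omega$ is regular there and sends $\Sigma$ dominantly to the image of the nodal mirrors (\cite{og3}).
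\item[(F4)] The vector space $\Pic(\Gamma\backslash\Omega)\otimes\Q$ has dimension $3$ (\cite{lo}, \S3.1, case $N=20$, which rests on \cite{blmm}).
\end{itemize}

The next statement was conjectured by O'Grady (see \cite{deb2}). We include its short deduction from (F4).

\begin{lemm}\label{image}
We have $\cM/\iota=\Gamma\backslash\Osm$, and the mirrors of each of the three kinds form a single $\Gamma$-orbit.
\end{lemm}

\begin{proof}
Since $\cM/\iota$ is affine, its complement in the normal $\Q$-factorial variety $\Gamma\backslash\Omega$ is a divisor. Since $\Sigma$ is irreducible, all invertible regular functions on $\cM$ are constant. The components of that divisor are therefore linearly independent in $\Pic(\Gamma\backslash\Omega)\otimes\Q$, so there are at most three of them. The three kinds of mirrors already provide three.
\end{proof}

\subsection{Monodromy}
By (F1) and Lemma \ref{image}, we have a $\Gamma$-invariant map
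$$j:\Osm\longrightarrow\cA_{10}$$
with image $\cJ_X$. By (F2), it is locally induced by a family of fivefolds, hence lifts locally to the Siegel space. A very general value of $j$ has endomorphism ring $\Z$ (\cite{dim1}, \S7). The germs of lifts therefore form a $\Gamma$-equivariant principal covering of $\Osm$ with group $\PSp(H)$.

Any path from a point $z$ to a point $\gamma z$, with $\gamma\in\Gamma$, thus has a {\em monodromy} in $\PSp(H)$. A {\em half-turn} about the mirror of $r$ is a path from $z$ to $s_rz$ whose image in $\langle s_r\rangle\backslash\Omega$ is a positive meridian around a general point of that mirror.

\begin{lemm}\label{limit}
Let $B$ be a smooth connected hypersurface in a complex manifold $N$. Consider a holomorphic map from $N\smallsetminus B$ to $\Osm$, possibly multivalued under $\Gamma$. Let $\Pi\subset\PSp(H)$ be the monodromy group of a punctured tubular neighborhood of $B$, and let $c\in\Pi$ be the monodromy of a small loop around $B$.

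If $c$ has infinite order, $j$ has no limit in $\cA_{10}$ along any holomorphic arc that ends on $B$. If $c$ has finite order, $j$ extends to $N$. In that case, a finite \'etale cover of $B$ carries a family of principally polarized abelian varieties which induces $j\vert_B$, and whose monodromy group maps isomorphically onto a subgroup of finite index of $\Pi$.
\end{lemm}

\begin{proof}
The congruence subgroup of level $3$ of $\Sp(H)$ is torsion-free and embeds in $\PSp(H)$. The corresponding finite cover of $N\smallsetminus B$ carries a family of abelian varieties. It extends to a smooth branched cover of $N$, in which the reduced preimage of $B$ is \'etale over $B$. The local monodromy of the family is now unipotent, and it is trivial exactly when $c$ has finite order. The lemma follows from the extension theorem and the nilpotent orbit theorem (\cite{sch}, \S4).
\end{proof}

We will also use the theorem of the fixed part (\cite{sch}, Theorem 7.22): the monodromy invariants of a polarized variation of Hodge structure on a smooth quasi-projective variety form a Hodge substructure of each fiber.

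\section{The three kinds of mirrors}\label{s4}

\subsection{Nodal mirrors}

\begin{prop}\label{nodal}
The monodromy of a half-turn about a nodal mirror is $T_\delta$, for a primitive vector $\delta\in H$. These vectors generate $H$.
\end{prop}

\begin{proof}
We first check that a general $A\in\Sigma$ has trivial stabilizer in $\PGL(V_6)$, using its description by a Verra threefold (see \cite{ikkr}). A general singular $X_Q$ has a single node, so by (\ref{sing}), $A$ contains $\wedge^3W$ for a unique $3$-dimensional subspace $W$. The stabilizer of $A$ lies in the parabolic subgroup that fixes $W$.

Write $V_6=W\oplus W'$. The Lagrangian $A/\wedge^3W$ is the graph of a general quadratic form on $W\otimes\wedge^2W'$. Up to a character, it is thus a general element of
$$(\Sym^2W^\vee\otimes\Sym^2W')\oplus(\wedge^2W^\vee\otimes\wedge^2W').$$
The unipotent radical $\Hom(W',W)$ acts simply transitively by translations on the second summand, and the center of the Levi subgroup acts with weight $\pm1$. The stabilizer of $A$ therefore embeds in the subgroup of $\PGL(W)\times\PGL(W')$ that preserves a general divisor of bidegree $(2,2)$. This subgroup is trivial, because each of the two discriminant curves of such a divisor is a general plane sextic (\cite{ver}).

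By (F3), the map from $\LG$ to its GIT quotient is then smooth at $A$. The birational map from this quotient to $\widetilde\Gamma\backslash\Omega$ does not contract the image of $\Sigma$, so it is a local isomorphism at $[A]$. A meridian of $\Sigma$ is therefore sent to a half-turn about a nodal mirror.

It remains to apply Lefschetz theory to the fivefolds $X_Q\subset G$. Their vanishing cycles are conjugate up to sign and generate $H$, hence they are primitive.
\end{proof}

\subsection{Short mirrors and quartic double solids}
The result of this subsection is essentially known (see \cite{deb2}).

\begin{prop}\label{quartic}
Let $x\in\Omega$ lie on a short mirror and on no other mirror. Then $x$ is the period of a smooth quartic surface $S$. The map $j$ extends to $x$, and $j(x)$ is the intermediate Jacobian of the double solid $Y_S$ branched along $S$.
\end{prop}

\begin{proof}
Let $(S,h)$ be a very general quartic, and write $H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\xi$, with $\xi^2=-2$. The orthogonal of the polarization $h-\xi$ is $\Lambda$. The vector $u=\frac12h-\xi$ is short, and $u^\bot\cap\Lambda=H^2(S,\Z)_{\rm prim}$.

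The polarized deformations of $S^{[2]}$ are parametrized by a neighborhood of its period in $\Omega$. The Beauville involution deforms to the covering involution of double EPW sextics. The fixed loci form a smooth family of surfaces, whose special fiber is the surface of bitangents to $S$ (\cite{og1}, \cite{fer}).

Consider the \'etale double covers of these surfaces defined by the $2$-torsion class $K-3(h-\xi)$. For the general fiber, the Albanese variety of the cover is the value of $j$ (\cite{dk5}, Theorem 5.2; \cite{dk4}, Theorem 1.1). For the special fiber, the cover is the surface of lines of $Y_S$, whose Albanese variety is $J(Y_S)$ (\cite{wel}). The latter has endomorphism ring $\Z$ (\cite{dim1}, \S7), hence only one principal polarization. So $j$ extends near the period of $S$, with the expected value. By Lemma \ref{limit} and continuity, this holds for every smooth quartic whose period lies on no other mirror.

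Finally, $x$ is the period of a K3 surface $S$ with a nef class $h$ of square $4$. This class is very ample unless there is a root orthogonal to $h$, or an isotropic class $E$ with $E\cdot h\in\{1,2\}$, in $\Pic(S)$ (\cite{sd}). In the second case, $\frac12h-2E$ or $\frac12h-E$ has square $-1$ and lies in the overlattice of index $2$ of $H^2(S,\Z)_{\rm prim}$, which is $u^\bot\subset I$. In both cases, $x$ would lie on a second mirror.
\end{proof}

\subsection{Characteristic mirrors and plane sextics}\label{sext}
Take $V_6=\Sym^2V_3$, and let $V_5$ be the hyperplane of traceless tensors for an orthonormal basis $x,y,z$ of $V_3$. The cubic map $\ell\mapsto\ell x\wedge\ell y\wedge\ell z$ is $\SL(V_3)$-equivariant, so its image spans a subspace $A_0\subset\wedge^3V_6$ isomorphic to $\Sym^3V_3$. This subspace is Lagrangian, because any two spaces $\ell V_3$ meet. It is semistable, because its stabilizer acts irreducibly on $V_6$ (\cite{kem}).

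\begin{lemm}\label{bott}
We have $A_0=A_{Q_0}$ for some $Q_0\in\cQ$. The singular scheme of $X_{Q_0}$ is a smooth surface $Z\simeq\P^2$, embedded in $\P(\wedge^2V_5)$ by the complete system of cubics.
\end{lemm}

\begin{proof}
The projection $A_0\to\wedge^3V_6/\wedge^3V_5\simeq\wedge^2V_5$ is $\SO(V_3)$-equivariant and sends $\ell^3$ to a generator of $\wedge^2(\ell\cdot\ell^\bot)$. Its source is the sum of two irreducible representations, of dimensions $7$ and $3$. The projection is nonzero on the first one, which contains $\ell^3$ for $\ell$ isotropic. It is nonzero on the second one, because its composition with the commutator $\wedge^2V_5\to\mathfrak{so}(V_3)$ is nonzero: the symmetric matrices $xy$ and $xz$ do not commute. So it is an isomorphism, and $A_0$ belongs to $\cQ$.

By (\ref{sing}), we must compute $\P(A_0)\cap G(3,V_6)$. Its affine tangent space at $[x^3]$ is $A_0\cap(\wedge^2W\wedge V_6)$, where $W=xV_3$. With $V_2=\langle y,z\rangle$, this is a sum of some of the $\GL(V_2)$-modules $x^{3-i}\Sym^iV_2$. Expand
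$$(x^2+sxy)\wedge(xy+sy^2)\wedge(xz+syz).$$
The coefficient of $s^2$ involves $x^2\wedge y^2\wedge yz$, and that of $s^3$ is $xy\wedge y^2\wedge yz$. Neither lies in $\wedge^2W\wedge V_6$, so the tangent space has dimension $3$.

The intersection therefore coincides with the Veronese surface $Z$ in a neighborhood of $Z$. Each of its components is $\SL(V_3)$-invariant, hence contains $Z$, the only closed orbit. The lemma follows.
\end{proof}

\begin{prop}\label{sextic}
The Jacobian of every smooth plane sextic belongs to $\overline{\cJ}_X$. The map $j$ extends to the points of a characteristic mirror that lie on no other mirror, and sends them onto a dense subset of $\overline{\cJ}_S$.
\end{prop}

\begin{proof}
Let $C\subset Z$ be a smooth sextic. Choose $Q\in\cQ$ that cuts out $C$ on $Z$, and set $Q_s=Q_0+s^2Q$.

\smallskip\noindent{\it Step 1. The limit of $J(X_{Q_s})$ is $J(C)$.}

By Lemma \ref{bott}, the Hessian $b$ of $Q_0$ is nondegenerate on the normal bundle $N_{Z/G}$, which has rank $4$. Blow up $Z\times\{0\}$ in the total space of the family. The exceptional divisor
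$$E=\{b+s^2Q\vert_Z=0\}\subset\P(N_{Z/G}\oplus\cO_Z)$$
is smooth because $C$ is. We obtain a semistable degeneration, so that $Q_s\in\cQ^0$ for small $s\ne0$. The central fiber is the union of $E$ and the blow-up of $X_{Q_0}$. They meet along a smooth quadric surface bundle $D\to Z$, which has no odd cohomology. By the weight spectral sequence, $H^5(E,\Q)$ is a direct summand of the weight-$5$ graded piece of the limit of $H^5(X_{Q_s},\Q)$.

The fibers of $E\to Z$ are smooth quadric threefolds outside $C$, and cones over the fibers of $D$ along $C$. The two rulings of $D$ are globally defined, since $Z$ is simply connected. Hence $H^5(E,\Q)\simeq H^1(C,\Q)(-2)$. This has dimension $20$, so it is the whole limit.

This identification is flat as $Q$ varies. The integral lattice of the limit and its polarization are therefore invariant under the monodromy group of plane sextics, which is $\Sp(H^1(C,\Z))$ (\cite{bea}). The lattice is thus homothetic to $H^1(C,\Z)$, and the limit is $J(C)$ with its principal polarization.

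\smallskip\noindent{\it Step 2. For $C$ very general, the periods of $\widehat X_{Q_s}$ converge to a point of $\Omega$ that lies on exactly one mirror.}

We perform the same blow-up on the family of sixfolds. The double locus is a smooth quadric threefold bundle over $Z$, and its cohomology is algebraic. The exceptional divisor is a quadric fourfold bundle with discriminant $C$. Its middle cohomology contains $H^2(S,\Q)_{\rm prim}(-2)$, where $S$ is the double plane branched along $C$.

The weight-$6$ graded piece of the limit therefore contains a class of type $(4,2)$. So the limit is pure and defines a point $p\in\Omega$. Its transcendental part has rank $21$, hence $p$ lies on at most one mirror.

Since $A_0$ is semistable and lies in $\Sigma$, the points $[A_{Q_s}]$ converge in the GIT quotient to a point outside $\cM$. They have no limit in $\cM/\iota$, so $p\notin\Osm$ by Lemma \ref{image}.

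\smallskip\noindent{\it Step 3. This mirror is characteristic.}

It is not nodal, by Step 1, Proposition \ref{nodal}, and Lemma \ref{limit}. The irreducible varieties $\overline{\cJ}_Y$ and $\overline{\cJ}_S$ have dimension $19$. They are distinct, because the singular locus of the theta divisor of a general $J(Y_S)$ has codimension $5$ (\cite{deb1}). So $J(C)\notin\overline{\cJ}_Y$, and the mirror is not short by Proposition \ref{quartic}.

By Lemma \ref{limit}, $j$ extends along this characteristic mirror. The image is irreducible, constructible, of dimension $\le19$, and contains a very general point of $\cJ_S$. Its closure is therefore $\overline{\cJ}_S$.
\end{proof}

\subsection{The extension to $\Omega^0$}

\begin{prop}\label{ext}
The map $j$ and its covering of local lifts extend to $\Omega^0$, and
$$j(\Omega^0\smallsetminus\Osm)\subset\cJ_Y\cup\overline{\cJ}_S.$$
Near a point of a short or characteristic mirror, the local lifts are invariant under the corresponding reflection.
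\end{prop}

\begin{proof}
By Propositions \ref{quartic} and \ref{sextic}, the monodromy of a half-turn about such a mirror has finite order. It fixes the limit of a lift at a very general point of the mirror. This limit has automorphism group $\pm1$, so the monodromy is trivial. The covering and the lifts therefore extend across these mirrors in codimension $1$, hence to all of $\Omega^0$, and they are invariant as stated.

A point of $\Omega^0$ on two short mirrors is orthogonal to two perpendicular short vectors. Their sum is a root, which must be characteristic. Every point of $\Omega^0\smallsetminus\Osm$ therefore either satisfies the hypothesis of Proposition \ref{quartic} or lies on a characteristic mirror. In the second case, we conclude by continuity.
\end{proof}

From now on, we use Lemma \ref{limit} with $\Omega^0$ in place of $\Osm$.

\begin{lemm}\label{parity}
Let $T_\delta$ and $T_{\delta'}$ be the monodromies of half-turns, with the same origin, about the mirrors of nodal roots $r$ and $r'$. Then $\langle\delta,\delta'\rangle\equiv r\cdot r'\pmod2$.
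\end{lemm}

\begin{proof}
The group $\pi_1(\Omega^0)$ is generated by loops around nodal mirrors, whose monodromies $T_\delta^2$ are trivial modulo $2$. So $H/2H$ is a constant local system on $\Omega^0$, and $\delta$ modulo $2$ depends only on $r$.

The general fibers of $\cQ^0\to\cM$ are irreducible, so the monodromy group of the sixfolds maps onto $\widetilde\Gamma/\pm1$. By Eichler's criterion, $\widetilde\Gamma$ is transitive on nodal roots. We may therefore assume that our half-turns come from meridians of $\Sigma$ based at some $Q\in\cQ^0$.

The roots $r$ and $r'$ are then the classes of vanishing spheres in $\widehat X_Q$. These spheres are invariant under the covering involution, and their fixed loci are the vanishing spheres $\delta$ and $\delta'$ in $X_Q$. Make $\delta$ and $\delta'$ transverse, then put the two spheres in general position equivariantly. Their intersection points outside $X_Q$ come in pairs.
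\end{proof}

\section{Degenerations and root systems}\label{s5}

An {\em arc} is the restriction to a small punctured disk, with coordinate $t=e^{2\pi i\sigma}$, of a map from an algebraic curve to $\Gamma\backslash\Osm$. Every point of $\overline{\cJ}_X$ is the limit of $j$ along an arc. We allow finite base changes. We may then assume that the arc lifts to a map $[\omega(\sigma)]$ with values in $\Osm$, with $[\omega(\sigma+1)]=\gamma[\omega(\sigma)]$ for a unipotent $\gamma\in\Gamma$. When $\gamma=1$, the lift converges to a point of $\Omega$.

\subsection{Coordinates at the cusps}\label{cusp}
Let $e\in I$ be primitive and isotropic. Write $I=\langle e,f\rangle\oplus M$, with $f^2=0$ and $e\cdot f=1$. The lattice $M$ is odd and unimodular, of signature $(1,19)$. The formula
$$\omega=f+z-\tfrac12z^2e$$
identifies $\Omega$ with the set of $z\in M_\C$ such that $y=\Im z$ is in the positive cone. Translations by vectors of $M$ of even square belong to $\Gamma$. For a root $m\in M$ and $a\in\Z$, the reflection in $m+ae$ is
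$$z\longmapsto z+(m\cdot z+a)m.$$
The root $m+ae$ is nodal unless $m$ is characteristic in $M$ and $a$ is even.

When $\gamma\ne1$, we can choose $e$ so that, after a base change, $\gamma$ is the translation by a nonzero vector $\lambda\in2M$ in the closed positive cone (\cite{fs}, \S1). By the nilpotent orbit theorem, the arc is then
\begin{equation}\label{arc}
z=\sigma\lambda+z_0(t),
\end{equation}
where $z_0$ is holomorphic at $0$. If $\lambda^2=0$, we have moreover $\Im z_0(0)\cdot\lambda>0$.

\begin{lemm}\label{near}
If $y^2>2$, the roots whose mirror contains $z$ are of the form $m+ae$, with $m\cdot y=0$.

Assume that $z-\sigma\lambda$ stays in a compact set, on which $\Im(\cdot)\cdot\lambda>0$ if $\lambda^2=0$. For $\Im\sigma\gg0$, we then have $y^2>2$, and these roots also satisfy $m\cdot\lambda=0$.
\end{lemm}

\begin{proof}
The mirror of a root $m+ae+bf$ with $b\ne0$ has equation $(z-m/b)^2=-2/b^2$. The real part of $z-m/b$ is then orthogonal to $y$, hence has nonpositive square. This gives $y^2\le2/b^2$.

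If $m\cdot y=0$, the Cauchy--Schwarz inequality in $y^\bot$ gives
\begin{equation}\label{cs}
(m\cdot\lambda)^2\le2\,\frac{(\lambda\cdot y)^2-\lambda^2y^2}{y^2}.
\end{equation}
As $\Im\sigma\to\infty$, the numerator stays bounded and $y^2\to\infty$.
\end{proof}

A {\em chamber} is a connected component of the complement of the hyperplanes $m^\bot$ in the positive cone, where $m$ runs through the roots of $M$. For a chamber $\cC$, the tube $\{z\mid y\in\cC,\ y^2>2\}$ is convex and contained in $\Omega^0$. So $j$ lifts on it, and each translation $\mu$ has a monodromy $\rho_\cC(\mu)\in\PSp(H)$. The map $\rho_\cC$ is a homomorphism.

\begin{lemm}\label{wall}
If $j$ has a limit in $\cA_{10}$ along the arc {\rm(\ref{arc})}, then $\lambda$ is orthogonal to a root of $M$.
\end{lemm}

\begin{proof}
If $\lambda^2=0$, the quotient of $\lambda^\bot$ by its radical is a definite unimodular lattice of rank $18$. All such lattices contain roots (\cite{cs}, Chapter 16).

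Otherwise, assume by contradiction that $\lambda$ lies in a chamber $\cC$. On a sublattice of finite index, $\rho_\cC$ lifts to a unipotent representation, whose logarithm is linear in $\mu$. For $\mu\in\cC$, the symmetric form $\langle\log\rho_\cC(\mu)\,\cdot,\cdot\rangle$ is semidefinite, with a sign independent of $\mu$ (\cite{sch}, \S6). It vanishes at the interior point $\lambda$, hence identically. So every $\rho_\cC(\mu)$ has finite order.

The lattice $M\simeq U\oplus E_8(-1)^2\oplus\langle-1\rangle^2$ has characteristic roots, and the reflections in its roots permute the chambers transitively. So $\cC$ has a wall $m^\bot$ with $m$ characteristic. Consider a strip in the direction $\C m$, over a general point of this wall with $y^2$ large. Its quotient by the dihedral group generated by $s_m$ and $s_{m+e}$ is a disk with two branch points, and the translation by $m$ is the loop around both. Thus $\rho_\cC(m)^{\pm1}$ is the product of the monodromies of a characteristic half-turn and a nodal half-turn. This is a transvection, which has infinite order.
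\end{proof}

\subsection{Moving an arc}\label{move}
Let $R$ be an irreducible simply laced root system of rank $n$, with root lattice $\Z R$, complex span $R_\C$, and Weyl group $W(R)$. For $\Im\tau>0$, set
$$L_0=0,\qquad L_1=\Z,\qquad L_2=\Z+\Z\tau,$$
and consider the smooth quasi-projective varieties
$$B_k(R)=\{w\in R_\C\mid m\cdot w\notin L_k\hbox{ for all }m\in R\}/(L_k\otimes\Z R).$$
The orbifold fundamental group of $B_k(R)/W(R)$ is generated by $n+k$ half-turns. They are indexed by the nodes of the Dynkin diagram of $R$ and by $k$ copies of the affine node. They satisfy the Artin relations of the finite diagram and of each of the $k$ affine diagrams (\cite{bri}, \cite{vdl}).\footnote{For $k=2$, van der Lek's generators are one half-turn for each wall of an alcove in the $\tau$-direction, together with the translations by $\Z R$. These translations lie in the affine Artin group of the hyperplanes $m\cdot w\in\Z$, which adds one generator.}

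\begin{prop}\label{family}
Assume that $j$ has a limit $J\in\cA_{10}$ along an arc that does not converge to a point of $\Omega^0$. There exist $k\in\{0,1,2\}$, a root system $R$ as above with $n+k\le20$, and a smooth quasi-projective variety $B\supset B_k(R)$, equal to $B_k(R)$ unless $R=A_1$, with the following properties.
\begin{itemize}
\item[(i)] $J$ is a fiber of a family of principally polarized abelian varieties over a finite \'etale cover of $B$.
\item[(ii)] The $n+k$ generators above give half-turns about mirrors in $\Omega$, with monodromies $T_{\delta_1},\dots,T_{\delta_{n+k}}$. The $\delta_i$ are not all zero, and $\delta_i=0$ only for a characteristic mirror.
\item[(iii)] The monodromy group of the family is commensurable with the group generated by the $T_{\delta_i}$.
\end{itemize}
\end{prop}

\begin{proof}
If $\gamma=1$, let $\Psi$ be the set of roots orthogonal to the limit $\omega(0)$, and put $\eps=\overline{\omega(0)}$. If $\gamma\ne1$, let $\Psi$ be the set of roots $m+ae$ with $m\cdot\lambda=0$, and put $\eps=e$. In both cases, $\eps$ is isotropic and orthogonal to $\Psi$, and we normalize $\omega$ by $\omega\cdot\eps=1$. For $r\in\Psi$, the function $r\cdot\omega$ is holomorphic in $t$. By local finiteness and Lemma \ref{near}, only roots in $\Psi$ can have mirrors that meet the families constructed below, when $t$ is small and the other parameters stay in a compact set.

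Let $\Phi$ be the set of nodal roots $r\in\Psi$ such that $r\cdot\omega$ vanishes at $t=0$. It spans a negative definite lattice, of rank $\le20$. It is nonempty when $\gamma=1$.

\smallskip\noindent{\it Case $k=0$: the set $\Phi$ is not empty.}
Let $d$ be the largest order of vanishing of $r\cdot\omega$, for $r\in\Phi$. The roots of $\Phi$ for which the order is $d$ are permuted by their own reflections, so they form a root system. Let $R$ be one of its irreducible components. The orthogonal projection of $\omega$ to $R_\C$ is $t^dw(t)$, with $w(0)\in B_0(R)$. For $w\in R_\C$, the vector
$$\omega+t^d\bigl(w-w(t)\bigr)+\tfrac12t^{2d}\bigl(w(t)^2-w^2\bigr)\eps$$
is isotropic. It depends $W(R)$-equivariantly on $w$, and it is transformed by $\gamma$ when $\sigma$ is increased by $1$.

Its product with a root $r\in R$ is $t^d\,r\cdot w$. Any other nodal root of $\Psi$ is either orthogonal to $R$ or has vanishing order $<d$, so its mirror is avoided for $t$ small. We have obtained a family of arcs in $\Omega^0$, parametrized by $B=B_0(R)$. The original arc is given by $w=w(t)$.

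\smallskip
Assume now that $\Phi$ is empty. By Lemma \ref{limit}, $j(\sigma\lambda+z)$ extends to $t=0$ for $z$ near $z_0(0)$. We may therefore replace $z_0(t)$ with $z_0(0)$.

\smallskip\noindent{\it Case $k=1$: $\Phi$ is empty and $\lambda^2>0$.}
The roots of $M$ orthogonal to $\lambda$ form a finite root system of rank $\le19$, which is nonempty by Lemma \ref{wall}. Let $R$ be an irreducible component and let $z'$ be the component of $z_0(0)$ orthogonal to $R$. Consider the family
$$z=\sigma\lambda+z'+w,\qquad w\in R_\C.$$
It is equivariant under the affine Weyl group of $R$. The only nodal mirrors that it meets are those of roots $m+ae$ with $m\in R$. Let $B$ be their complement in $R_\C/\Z R$.

\smallskip\noindent{\it Case $k=2$: $\Phi$ is empty and $\lambda^2=0$.}
Write $\lambda^\bot=\Z e'\oplus K$, where $\lambda$ is a positive multiple of $e'$ and $K$ is unimodular of rank $18$. Let $R$ be an irreducible component of the root system of $K$. Define $z'$ as before, put $\tau=z'\cdot e'$, and consider the same family $z=\sigma\lambda+z'+w$. The only nodal mirrors that it meets are those of roots $m+ae+be'$ with $m\in R$. Their equations are $m\cdot w+a+b\tau=0$. Let $B$ be their complement in the abelian variety $R_\C/(L_2\otimes\Z R)$.

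The reflections in all the roots $m+ae+be'$ preserve the family. They act on $w$ through $W(R)\ltimes(L_2\otimes\Z R)$, with a kernel consisting of translations by multiples of $e'$. Modulo a subgroup of finite index, the family is therefore a punctured neighborhood of the zero section in a line bundle over $B$.

\smallskip
In the last two cases, if $R\ne A_1$, every $m\in R$ has odd product with another root. So it is not characteristic, and $B=B_k(R)$. If $R=A_1$, at most one of the $1+k$ generators corresponds to a characteristic root.

In all three cases, the monodromy $c$ around $B$ is central, and it has finite order since the limit $J$ exists. We apply Lemma \ref{limit}. The group $\Pi$ of that lemma has finite index in the group generated by $c$ and the monodromies of the $n+k$ half-turns. These monodromies are given by Propositions \ref{nodal} and \ref{ext}.
\end{proof}

The three constructions and the vectors $\delta_i$ do not require the limit $J$ to exist. Assume $R\ne A_1$, and consider two nodes of the same finite or affine diagram. We have
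\begin{equation}\label{gram}
\langle\delta_i,\delta_l\rangle=\pm1\ \hbox{ if they are adjacent,}\qquad
\langle\delta_i,\delta_l\rangle=0\ \hbox{ otherwise.}
\end{equation}
Indeed, commuting transvections have orthogonal vectors. For adjacent nodes, the product is odd by Lemma \ref{parity}, and the braid relation then forces it to be $\pm1$.

\section{The diagrams $A_{20}$ and $\widetilde A_{19}$}\label{s6}

We will use the following observation twice. Suppose that the $\delta_i$ form a basis of $H_\Q$ and satisfy (\ref{gram}) for a connected diagram. An element of $\PSp(H)$ that commutes with all the $T_{\delta_i}$ is then trivial. Hence $c=1$, and the limit family exists.

Moreover, any nonzero powers of the $T_{\delta_i}$ generate an absolutely irreducible group. Suppose that a family of curves of genus $10$ over $B_k(R)/W(R)$ has vanishing cycles with the same Gram matrix. Over a finite cover, the isometry that matches the two sets of vanishing cycles spans the space of flat homomorphisms between the two local systems. By the theorem of the fixed part, it is an isomorphism of rational Hodge structures. It respects the polarizations, since it does so up to sign.

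\subsection{Hyperelliptic Jacobians}

\begin{prop}\label{a20}
For a family with $k=0$ and $R=A_{20}$, the limits are exactly the members of $\cJ_H$. Such a family exists.
\end{prop}

\begin{proof}
The variety $B_0(R)$ is the space of distinct complex numbers $w_0,\dots,w_{20}$ with sum $0$. By (\ref{gram}), the Gram matrix of the chain $\delta_1,\dots,\delta_{20}$ is unimodular, so these vectors form a basis of $H$. The vanishing cycles of the curves
$$y^2=\prod_{i=0}^{20}(x-w_i)$$
form a basis of their integral homology, with the same Gram matrix. The limit at $w$ is therefore the Jacobian of this curve. Every hyperelliptic curve of genus $10$ has an equation of this form.

For the existence, let $P$ be the positive definite lattice with Gram matrix $\left(\begin{smallmatrix}5&2\\2&5\end{smallmatrix}\right)$. Its discriminant group is cyclic of order $21$ and has a generator of square $20/21$. That of $A_{20}(-1)$ has a generator of square $-20/21$. Gluing them, we get an odd unimodular lattice of signature $(2,20)$, which is $I$. The plane $P$ defines a point of $\Omega$ whose orthogonal in $I$ is $A_{20}(-1)$, and all roots of this lattice are nodal. An arc through this point with a general tangent direction gives the required family.
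\end{proof}

\subsection{Their neighbors}
Consider a family with $k=1$ and $R=A_{19}$, and let $r_1,\dots,r_{19}\in M$ be the simple roots. We identify $B_1(R)$ with the space of distinct numbers $z_1,\dots,z_{20}\in\C^*$ with product $1$. Place them in cyclic order on the unit circle. The $20$ generators are then the half-twists of consecutive points.

Write $\delta_0=\delta_{20}$ for the vector attached to the affine node. By (\ref{gram}), we can choose signs so that
$$\langle\delta_i,\delta_{i+1}\rangle=1\quad(1\le i\le19),\qquad\langle\delta_0,\delta_1\rangle=\kappa\in\{1,-1\}.$$
The Gram matrix has rank $18$ if $\kappa=1$, and determinant $4$ if $\kappa=-1$.

Both signs are realized by curves. Set $F(x)=\prod(x-z_i)$. The curves $y^2=F(x)$ have genus $9$, so they have $\kappa=1$. On the curves
$$C:\quad y^2=xF(x),$$
of genus $10$, the cycle $\delta_1+\delta_3+\dots+\delta_{19}$ lifts the boundary of a disk that contains $z_1,\dots,z_{20}$ but neither $0$ nor $\infty$. Up to sign, it is therefore the cycle $\nu$ over a ray from $0$ to $\infty$ that passes between $z_{20}$ and $z_1$. Since $\langle\nu,\delta_0\rangle=\pm2$, these curves have $\kappa=-1$. Their vanishing cycles span the sublattice of index $2$ of $H_1(C,\Z)$ on which $\langle\cdot,\nu\rangle$ is even.

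\begin{prop}\label{a19}
For a family with $k=1$, $R=A_{19}$, and $\kappa=-1$, the limits are exactly the members of $\cJ_N$. Such a family exists.
\end{prop}

\begin{proof}
{\it Step 1. The limits.}
The rational Hodge structure of the limit is that of $C$. It remains to locate the lattice $H$, which contains the span of the $\delta_i$ with index $2$.

Let $\lambda_0$ be the primitive vector on the ray of $\lambda$. If $\lambda^\bot$ were equal to $\Z R$, we would have $\lambda_0^2=20$, and the unimodularity of $M$ would make $-1$ a square modulo $20$. So $\lambda^\bot$ contains $\Z R$ with index $2$, which means
$$r_1+r_3+\dots+r_{19}\in2M.$$
By Lemma \ref{parity} and Proposition \ref{nodal}, the vector $\nu=\delta_1+\delta_3+\dots+\delta_{19}$ has even product with all of $H$. Hence $\nu/2\in H$, and $H$ is the lattice (\ref{nei}).

Conversely, start from any neighbor, and send the ends of the arc that defines it to $0$ and $\infty$. An isotopy of $\C^*$ takes the standard configuration and its ray to the given branch points and the given arc. We can rescale along the way to keep $\prod z_i=1$. So every neighbor occurs.

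\smallskip\noindent{\it Step 2. A lattice.}
Let $\lambda_0$ be a vector of square $5$ orthogonal to $A_{19}(-1)$. Let $\varpi\in A_{19}(-1)\otimes\Q$ be defined by $\varpi\cdot r_2=1$ and $\varpi\cdot r_i=0$ for $i\ne2$. It has square $-9/5$, and order $10$ modulo the root lattice. The vector
$$u=\tfrac25\lambda_0+\varpi$$
has square $-1$. The lattice generated by $\lambda_0$, $u$, and the $r_i$ is integral, odd, and unimodular, so we may take it as $M$.

A root $m\in M$ with $m\cdot\lambda_0=l$ has a component of square $-2-l^2/5$ in the weight lattice of $A_{19}(-1)$. The class of this component in $\Z/20\Z$ is an even number $i\equiv l\pmod5$. The squares in the class $i$, for $0\le i<20$, are of the form $-i(20-i)/20-2a$ with $a\ge0$ an integer. Inspecting $i=0,10$, then $i=6,16$, then $i=2,12$, we find that the roots with $l=0$ are those of $A_{19}$, and that there are none with $l=1$ or $l=2$.

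We thus have a family with $R=A_{19}$ and $\lambda=2\lambda_0$. All the other roots of $M$ satisfy $|m\cdot\lambda_0|\ge3$.\footnote{The vector $u$ is the first one produced by Vinberg's algorithm from $\lambda_0$. For the reflection group of $M$, see \cite{vin}.}

\smallskip\noindent{\it Step 3. The sign.}
Let $\cC$ be the chamber adjacent to $\lambda_0$ on which all the $r_i$ are positive. For $y=\lambda_0+su$ with $0\le s\le2$, the right side of (\ref{cs}), with $\lambda_0$ in place of $\lambda$, is
$$\frac{18s^2}{5+4s-s^2}\le8.$$
So this segment meets no wall other than those of $R$. Its end $\lambda_0+2u$ is orthogonal to $u$ and to the $r_i$ with $i\ne2$, and it has positive product with $r_2$. Since these $r_i$ are orthogonal to $u$, the hyperplane $u^\bot$ meets the interior of $\cC$.

The reflection $s_u$ therefore preserves $\cC$. By Proposition \ref{ext}, the lift of $j$ to the tube over $\cC$ is $s_u$-invariant. Hence $\rho_\cC(s_ur_2)=\rho_\cC(r_2)$, that is, $\rho_\cC(2u)=1$. Since $10u=4\lambda_0+10\varpi$, we obtain
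$$\rho_\cC(10\varpi)=\rho_\cC(4\lambda_0)^{-1}.$$
The right side commutes with all the $T_{\delta_i}$. So $\rho_\cC(10\varpi)$ fixes each $\delta_i$ up to sign.

In the usual coordinates on $A_{19}$, we have $10\varpi=\pm(9,9,-1,\dots,-1)$. Replacing the $z_i$ with their inverses if necessary, we may assume that $|z_1|<\dots<|z_{20}|$ over $\cC$. Up to orientation, the translation by $10\varpi$ is then the following braid: the whole configuration turns once around $0$, and the pair $z_1,z_2$ turns ten more times in the opposite direction. On the homology of $y^2=F(x)$, this braid acts, up to sign, as the $20$th power of a nontrivial transvection. In particular, it has infinite order.

If $\kappa=1$, this homology is equivariantly isomorphic to the span of the $\delta_i$ modulo its radical, on which the same braid has order at most $2$. This is a contradiction, so $\kappa=-1$.
\end{proof}

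\section{The closure of the image of the period map}

\begin{proof}[Proof of Theorem \ref{main}]
The four sets are contained in $\overline{\cJ}_X$ by Propositions \ref{quartic}, \ref{sextic}, \ref{a20}, and \ref{a19}.

Conversely, let $J$ be a simple abelian variety which is the limit of $j$ along an arc. If the arc converges in $\Osm$, then $J\in\cJ_X$. If it converges to another point of $\Omega^0$, then $J\in\cJ_Y\cup\overline{\cJ}_S$ by Proposition \ref{ext}.

Otherwise, we apply Proposition \ref{family}. The orthogonal of $\delta_1,\dots,\delta_{n+k}$ in $H_\Q$ is the space of invariants of a subgroup of finite index of the monodromy group. By the theorem of the fixed part, it is a Hodge substructure of $H^1(J,\Q)$. It is not the whole space, and $J$ is simple, so it is zero. Since $n+k\le20$, we conclude that $n+k=20$ and that the $\delta_i$ form a basis of $H_\Q$.

In particular, $n\ge18$, so $R$ is of type $A_n$ or $D_n$. In type $D_n$, consider the two nodes at the fork of the finite diagram. By (\ref{gram}), their vectors are orthogonal to all the $\delta_i$ except the one attached to their common neighbor. A nonzero combination of these two vectors is then orthogonal to the whole basis, which is impossible.

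The case $k=2$ and $R=A_{18}$ is also impossible. The root lattice has determinant $19$, so it cannot have finite index in the unimodular lattice $K$.

Two cases remain. If $k=0$ and $R=A_{20}$, then $J\in\cJ_H$ by Proposition \ref{a20}. If $k=1$ and $R=A_{19}$, the Gram matrix is nondegenerate. Hence $\kappa=-1$, and $J\in\cJ_N$ by Proposition \ref{a19}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{good}]
Under the hypothesis of the corollary, the proof above shows that the arc defined by the family converges in $\Osm$. By Lemma \ref{image}, it converges in $\cM/\iota$, hence in $\cM$. The first assertion follows from the properness in (F1).

A very general member of each of the four sets was obtained along an arc that has no limit in $\Gamma\backslash\Osm$. The same is then true along an algebraic arc, since $\cM/\iota\to\cA_{10}$ is not proper over that point. By (F1), this arc lifts, after a finite base change, to a family of smooth GM threefolds. That family has no smooth completion.
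\end{proof}

\end{document}
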